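\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\KM}{\mathbf{K}^{\mathsf{M}}}
\newcommand{\kM}{\mathbf{k}^{\mathsf{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathsf{MW}}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\KW}{\mathbf{KW}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\HW}{\mathbf{H}_{W}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
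\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\hyp}{\mathsf{h}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\etop}{\eta_{\mathsf{top}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{{\bf The $1$-line of the motivic sphere \\ via three cells and a Chern character}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of R\"ondigs, Spitzweck and {\O}stv{\ae}r on the $1$-line of the motivic sphere spectrum over a field of characteristic not two.
The method is to approximate very effective hermitian $K$-theory by a complex with three cells, and to evaluate one integral Chern character class.
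\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}

Morel identified the $0$-line $\bigoplus_n\pi_{n,n}\unit$ of the motivic sphere spectrum over a field with Milnor-Witt $K$-theory \cite{morel}, and he conjectured a description of $\pi_{1,0}\unit$.
Ormsby and {\O}stv{\ae}r confirmed the conjecture for fields of cohomological dimension at most two \cite{oo}.
R\"ondigs, Spitzweck and {\O}stv{\ae}r then determined the whole $1$-line $\bigoplus_n\pi_{n+1,n}\unit$ in every characteristic other than two \cite{rso1}.

Their proof runs the slice spectral sequence of the sphere.
It requires the slices of $\unit$ and their products in terms of the Adams-Novikov $E_2$-page, a convergence theorem, the first three differentials, and the solution of an extension problem.
It also requires R\"ondigs' vanishing theorem for $\unit[\eta^{-1}]$, whose proof rests on the same slice computations \cite{roendigs}.
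The theorem is refined by the same method in \cite{rso2}, and the lecture notes \cite{rs} present the computation in another way.
For completed stable stems over a large class of fields, see \cite{bbx}.

In topology the number $24$ has a simple explanation.
The cone of the unit $\mathbb{S}\to\mathbf{ko}$ has its bottom cell in dimension four, attached by $\nu$.
This cell is detected by Adams' integral class $12\,\mathrm{ch}_2$ \cite{adams.chern}, which takes the value $24$ on a generator of $\pi_4\mathbf{ko}$.
We show that this argument can be carried out over a field, and that it yields the full theorem.

\subsection{Main results and outline of the paper}

Let $F$ be a field of exponential characteristic $p\neq 2$, and invert $p$ for the moment.
The result of \cite[Theorem 5.5]{rso1} is that for all $n\in\Z$ there is an exact sequence
\begin{equation}\label{eq:main}
0\to\KM_{2-n}(F)/24\xrightarrow{\ \nu\ }\pi_{n+1,n}\unit\to\pi_{n+1,n}\f_0(\KQ)
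\end{equation}
whose last map is onto for $n\geq-4$.
Theorem~\ref{thm:main} proves this for all the coefficient rings allowed in \cite{rso1}.
It also proves the refinement from \cite{rso2}, which identifies the image of the last map with $\pi_{n+1,n}\kq$.
Here $\kq$ is the very effective cover of hermitian $K$-theory $\KQ$.
Writing $\pi_i$ for the $i$th homotopy module, we
\begin{itemize}
\item[(1)] construct a class $c\colon\kq\to\Sigma^{4,2}\MZ$ and an exact sequence
\[
\pi_2\kq\xrightarrow{\ c\ }\KM_{\ast+2}\xrightarrow{\ \nu\ }\pi_1\unit\to\pi_1\kq\to0,
\]
\item[(2)] show that the image of $c$ is $24\,\KM_{\ast+2}$, and
\item[(3)] compare $\pi_1\kq$ with $\pi_1\f_0(\KQ)$.
\end{itemize}
No spectral sequence for the sphere appears, and no statement from \cite{rso1} or \cite{roendigs} is used.
The results we quote are listed in Section~\ref{sec:prelim}.

Step (1), in Section~\ref{sec:cells}, is a Hurewicz argument for a map $\unit\cup_\nu e^{4,2}\cup_\eta e^{6,3}\to\kq$.
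The homology calculation behind it uses the first three generators of the Lazard ring.
The third cell is what makes $\eta$ act invertibly on the error term, which is then easy to remove.
The two-cell map $\unit/\nu\to\kq$ was considered in \cite{kro}, where its cone is observed to be $3$-effective.
Our Nakayama lemma for $\eta$ follows the pattern of \cite{hko.convergence} and \cite{bachmann.conservative}; a stronger completeness theorem is proved in \cite{bh.eta}.

Step (2), in Section~\ref{sec:chern}, uses the fact that $c$ kills multiples of $\eta$ and classes coming from the sphere.
Modulo $24$ and up to transfers, this leaves one class, and its image lies in $\KM_4/24$ of a field of cohomological dimension at most three.
The idea of passing to finite coefficients, and of using transfers and the Orlov-Vishik-Voevodsky sequence to reach fields where $-1$ is a sum of two squares, is taken from \cite[\S4.2]{rso1}.
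There it is applied to the higher slice differentials one at a time.
Here it is needed for a single lemma, and the lifting problem that remains is solved by the Steinberg relation.

Step (3) and the proof of the theorem make up Section~\ref{sec:oneline}.
Our notation is as follows.

\medskip
\noindent
\begin{tabular}{l|l}
$k$, $p$, $F$ & prime field, its exponential characteristic $p\neq2$, an extension of $k$\\
$\pi_i(\E)_n(F)$ & the group $\pi_{i-n,-n}\E$ over $F$\\
$\f_q$, $\tilde\f_q$, $\s_q$ & effective cover, very effective cover, slice\\
$\kq$, $\kgl$, $\KW$ & $\tilde\f_0\KQ$, $\tilde\f_0\KGL=\f_0\KGL$, $\KQ[\eta^{-1}]$\\
$\M A$, $H^{s,t}$, $h^{s,t}$ & Eilenberg-MacLane spectrum, integral and mod-$2$ cohomology\\
$\KMW$, $\KM$, $\kM$ & Milnor-Witt $K$-theory, Milnor $K$-theory, $\KM/2$\\
$W$, $I$, $\hyp$ & Witt ring, its fundamental ideal, the hyperbolic plane\\
$\eta$, $\nu$, $\etop$ & Hopf maps in $\pi_{1,1}\unit$, $\pi_{3,2}\unit$, $\pi_{1,0}\unit$\\
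$\tau$, $\rho$ & the classes of $-1$ in $h^{0,1}$ and $h^{1,1}$
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:theorem} the base is $k$, and all spectra, sheaves and groups are tensored with $\Lambda=\Z[\frac1p]$ without change of notation.
The covers $\f_q$ and $\tilde\f_q$ commute with base change to $F$ \cite[Appendix B]{norms}.
We call $\E$ \emph{$r$-connective} if $\pi_i\E=0$ for $i<r$.
Exactness of a sequence of homotopy modules can be tested on fields.

Homotopy modules carry an action of $\KMW$ and transfers $\tr_{L/F}$ for finite separable extensions, and maps of spectra respect both.
On motivic cohomology these are the usual transfers.

\subsection{Homotopy modules and motivic cohomology}

\begin{enumerate}[(H1)]
\item
The sphere is connective and $\pi_0\unit=\KMW$ \cite{morel}.
One has $\KMW/\eta=\KM$, $\eta^n\KMW_n=I^n$, $\KMW_n=I^n\times_{\kM_n}\KM_n$, and
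\[
\hyp\eta=0,\quad\hyp^2=2\hyp,\quad[a^2]=\hyp[a],\quad[a^2b]=[a^2]+[b].
\]
By the computations in \cite{milnor}, $I^3(k)$ is torsion free, $\KMW_n(k)=0$ for $n\geq2$ if $k$ is finite, and $\KMW_n(\Q)$ is generated by $[-1]^n$ for $n\geq3$.

\item
An effective spectrum $\E$ is $r$-connective if $\pi_i(\E)_0=0$ for $i<r$.
It is very effective if and only if it is connective.
The functor $\f_0$ inverts every map which is an isomorphism on all $\pi_i(-)_0$ \cite[Proposition 4]{bachmann.slices}.

\item
The spectrum $\MZ$ is very effective and $\pi_0\MZ=\KM$.
Maps from $(q+1)$-effective spectra to $\Sigma^{s,q}\M A$ vanish.
By the norm residue theorem \cite{voevodsky.bk}, $\pi_i(\MZ/2)$ is free over $\kM$ on $\tau^i$ for $i\geq0$.
Since every unit of $\Z/24$ has square one, the Galois module $\mu_{24}^{\otimes2}$ is trivial.
So the same theorem shows that $\pi_2(\MZ/24)$ is free over $\KM/24$ on a class $\theta\in H^{0,2}(k;\Lambda/24)$ which reduces to $\tau^2$.
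(If $p=3$, read $8$ for $24$.)

\item
The nonzero stable mod-$2$ operations of weight zero are $1$ and $\Sq^1$.
Those of bidegree $(2,1)$ have the form $\epsilon\Sq^2+\lambda\Sq^1$ with $\epsilon\in\Z/2$ and $\lambda\in h^{1,1}$.
One has $\Sq^1\tau^2=0$, $\Sq^1\tau^3=\rho\tau^2$ and $\Sq^2\tau^2=\rho^2\tau$ \cite{voevodsky.reduced}, \cite{hko.steenrod}.

\item
If $F$ has characteristic zero, the kernel of $\rho^2$ on $\kM_\ast(F)$ is generated by norms from the closed points of the conic $X^2+Y^2+Z^2=0$ \cite[Theorem 3.2]{ovv}.

\item
Let $\E$ be very effective over an infinite perfect field $F$ of characteristic not two, and let $n\geq1$.
Then $\pi_0(\E)_n(F)$ is generated by the transfers of $\KMW_n(L)\cdot\pi_0(\E)_0(L)$ for finite extensions $L/F$.
This is \cite[Theorem 2]{levine}; see also \cite[Theorem 14]{bachmann.conservative}.

\item
The homotopy sheaves of $\unit[\frac12,\eta^{-1}]$ are the real \'etale sheaves attached to the classical stable stems with $2$ inverted.
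In particular $\pi_1\unit[\frac12,\eta^{-1}]=0$ \cite[Proposition 36]{bachmann.real}.
\end{enumerate}

\subsection{$K$-theory spectra}

\begin{enumerate}[(K1)]
\item
The homotopy module $\pi_i\KW$ is $W[\eta^{\pm1}]$ if $4\mid i$ and zero otherwise.
The map $\KQ\to\KW$ is an isomorphism on $\pi_{s,t}$ for $s<2t$.
Over any $F$ one has $\pi_{s,0}\KQ=KO_s(F)$, $\pi_{2,1}\KQ=\Z/2$ and $\pi_{4,2}\KQ=KSp_0(F)$ \cite{schlichting}.
The last group is generated by the symplectic plane $g$, whose image in $\pi_{4,2}\KGL$ is $\pm2\beta^2$ for the Bott element $\beta$.
The map $\tilde\f_q\KQ\to\KQ$ is an isomorphism on $\pi_{s,t}$ when $t\geq q$ and $s-t\geq q$.

\item
The forgetful map induces $\kq/\eta\simeq\kgl$, and $\kgl/\beta\simeq\MZ$ \cite[Propositions 2.11 and 2.7]{aro}.

\item
Choose generators $x_i$ of the Lazard ring such that the Todd genus sends $x_1$ to $\pm\beta$ and the other $x_i$ to zero.
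The Hopkins-Morel-Hoyois theorem states that $\MGL/(x_1,x_2,\dots)\simeq\MZ$ \cite[Theorem 7.12]{hoyois}.
It implies $\MGL/(x_2,x_3,\dots)\simeq\kgl$ \cite[Proposition 5.4]{spitzweck}.
Indeed, the comparison map is an equivalence modulo $x_1$, so its cone is connective and equivalent to its own $\Sigma^{2,1}$-suspension, and hence zero.

\item
Put $\N=\f_1\kq$, $\N_q=\tilde\f_q\KQ$ and $\HW=\f_0(I^\ast)$.
The filtration $\N_3\to\N_2\to\N_1\to\N\to\kq$ has layers
\[
\kq/\N=\MZ,\quad\N/\N_1=\Sigma^{1,1}\HW,\quad\N_1/\N_2=\Sigma^{2,1}\MZ/2,\quad\N_2/\N_3=\Sigma^{4,2}\MZ,
\]
and $\N_q$ is $q$-connective and $q$-effective.
Moreover $\pi_0\HW=I^\ast$, and the canonical map $\HW\to\MZ/2$ is an isomorphism on $\pi_i$ for $i\neq0$ \cite[Theorems 16 and 17]{bachmann.slices}.

\item
One has $\s_1\kq=\Sigma^{1,1}\MZ/2$.
Let $u\colon\N\to\Sigma^{1,1}\MZ/2$ be the projection and let $\partial\colon\MZ\to\Sigma^{1,0}\N$ be the connecting map.
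Then $u\circ\partial=\Sq^2\circ\pr$ and $\Sq^2\circ u=0$ \cite[Theorems 3.2 and 3.5]{aro}, \cite{ro}.
\end{enumerate}

The class $u$ is the only nonzero element of $H^{1,1}(\N;\Z/2)$.
It therefore agrees with the composite $\N\to\Sigma^{1,1}\HW\to\Sigma^{1,1}\MZ/2$, which is onto on $\pi_0$.
Since $\eta$ generates $\pi_{1,1}\N=W$, it follows that $u(\eta)=1$.

\section{Cells of $\kq$ and the Hopf maps}\label{sec:cells}

In this section we identify the bottom homotopy module of the cone of $\unit\to\kq$.

\subsection{Homology in low weights}

For a spectrum $\E$ put $H_q(\E)=\pi_{2q,q}(\MZ\wedge\E)$.
For a graded $\Lambda$-module $G$ put $\PT(G)=\bigvee_q\Sigma^{2q,q}\M G_q$.
The groups $H^{2r,r}$ of a field vanish for $r\neq0$, so $\pi_{2q,q}\PT(G)=G_q$.
Thus if $G$ is free, $\MZ$-linear maps $\PT(G)\to\PT(G')$ correspond to graded homomorphisms $\phi\colon G\to G'$, and the cone of such a map is
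\begin{equation}\label{eq:cone}
\PT(\operatorname{coker}\phi)\vee\Sigma^{1,0}\PT(\ker\phi).
\end{equation}

We have $\MZ\wedge\MGL=\PT(\Lambda[b_1,b_2,\dots])$.
The Hurewicz map on the Lazard ring classifies the formal group law $X+Y+\sum a_{ij}X^iY^j$ with exponential $X+b_1X^2+b_2X^3+\cdots$; see \cite[\S6]{hoyois} and \cite[Part II]{adams.book}.
In (K3) we take
\[
x_1=a_{11}=2b_1,\quad x_2=a_{12}=3b_2-2b_1^2,\quad x_3=a_{22}-a_{13}=2(b_3+b_1b_2-b_1^3).
\]
Let $A=\Lambda[b_1,b_2,\dots]/(x_2,x_3)$.
Then
\[
A_0\cong A_1\cong A_2\cong\Lambda,\qquad A_3\cong\Lambda\oplus\Lambda/2,
\]
and we fix the isomorphism $A_2\cong\Lambda$ given by $b_1^2\mapsto3$ and $b_2\mapsto2$.

\begin{lemma}\label{lem:homology}
There is an $\MZ$-linear map $\PT(A)\to\MZ\wedge\kgl$ whose cone is $5$-connective and $4$-effective.
The groups $H_q(\kq)$ for $q=0,1,2,3$ are $\Lambda$, $0$, $\Lambda$, $\Lambda/2$, and $H_2(\kq)\to H_2(\kgl)=A_2$ is an isomorphism.
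\end{lemma}

\begin{proof}
The sequence $x_2,x_3$ is regular, and the quotient by $x_2$ is degreewise free.
So \eqref{eq:cone} gives $\MZ\wedge\MGL/(x_2,x_3)=\PT(A)$.
By (K3) the cone of $\MGL/(x_2,x_3)\to\kgl$ is built from $\Sigma^{2i+1,i}$-suspensions of very effective spectra with $i\geq4$.
This proves the first claim, and it shows that $H_q(\kgl)=A_q$ for $q\leq3$.

Since $\eta$ vanishes in $\pi_{1,1}\MZ$, there is a splitting
\begin{equation}\label{eq:split}
H_q(\E/\eta)\cong H_q(\E)\oplus H_{q-1}(\E)
\end{equation}
which is natural in $\E$.
Apply it to $\kq/\eta\simeq\kgl$ for $q=0,1,2,3$ in turn, starting from $H_{-1}(\kq)=0$.
\end{proof}

\begin{definition}
By Lemma~\ref{lem:homology} and (H3), the projection $\PT(A)\to\Sigma^{4,2}\MZ$ given by $A_2\cong\Lambda$ extends uniquely over $\MZ\wedge\kgl$.
We write $c\colon\kgl\to\Sigma^{4,2}\MZ$ for the resulting class, and also for its restriction to $\kq$.
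\end{definition}

The class $c$ vanishes on the unit, because $H^{4,2}(k)=0$.
The Hurewicz image of $\beta^2$ is $4b_1^2$, so
\begin{equation}\label{eq:values}
c(\beta^2)=12\qquad\text{and}\qquad c(g)=\pm24.
\end{equation}

\subsection{A complex with three cells}

The map $\nu$ is the Hopf construction on $SL_2\simeq S^{3,2}$, and $\eta\nu=0$ \cite[Theorem 1.4]{di}.
So $\nu$ extends to a map $\Sigma^{3,2}\unit/\eta\to\unit$.
Let $\Y$ be its cone, so that
\[
\Y=\unit\cup_\nu e^{4,2}\cup e^{6,3},\qquad\Y/\unit=\Sigma^{4,2}\unit/\eta.
\]
As $H^{2r+1,r}(k)=0$ for all $r$, the attaching maps vanish in homology.
Hence $\MZ\wedge\Y=\PT(H_\ast\Y)$, where $H_\ast\Y$ is free on classes of degrees $0$, $2$ and $3$.

\begin{lemma}\label{lem:map}
Localize at a prime $\ell\neq p$.
Then the unit extends to a map $f\colon\Y\to\kq$ which is bijective on $H_q$ for $q\leq2$ and surjective on $H_3$.
\end{lemma}

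\begin{proof}
Extensions exist, since $\pi_{3,2}\kq=\pi_{5,3}\kq=0$ by (K1).
Any extension is bijective on $H_0$ and $H_1$.
Let $d$ be its degree on $H_2$, that is, the value of $c\circ f$ on the cell $e^{4,2}$.

Let $U$ be the rank two bundle on $\Sigma^{1,0}SL_2\simeq S^{4,2}$ whose clutching function is the identity.
Its sphere bundle $S^{7,4}\to S^{4,2}$ is the Hopf construction, up to sign.
Thus its Thom spectrum is $\Sigma^{4,2}\unit/\nu$.
We have $c_1(U)=0$, and the Gysin sequence shows that $c_2(U)$ generates $H^{4,2}(S^{4,2})$.
So the Thom class of $U$, suitably signed, is a map $\unit/\nu\to\MGL$ extending the unit.
If $y_1,y_2$ are the Chern roots of $U$, the quadratic part of $\prod_i(1+b_1y_i+b_2y_i^2+\cdots)$ is
\[
b_1^2c_2+b_2(c_1^2-2c_2)=(b_1^2-2b_2)c_2.
\]
Hence the Thom class sends $e^{4,2}$ to $\pm(b_1^2-2b_2)$, on which $c$ takes the value $\mp1$.

Two extensions $\unit/\nu\to\kgl$ of the unit differ by a multiple of $\beta^2$ on the top cell.
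By \eqref{eq:values}, $d\equiv\pm1\bmod12$.
So $d$ is a unit if $\ell\leq3$.
If $\ell\geq5$ divides $d$, we alter $f$ by $g$ on $e^{4,2}$ and extend over $e^{6,3}$ again.
This changes $d$ by $\pm24$ and makes it a unit.

It remains to treat $H_3(\kq)=\Lambda/2$ for $\ell=2$.
Modulo $2$, the class $c\circ f$ is pulled back from the bottom class of $\Sigma^{4,2}\unit/\eta$.
Since $\Sq^2$ detects $\eta$, the class $\Sq^2c$ is nonzero on $f_\ast(e^{6,3})$.
So $H_3(f)$ is nonzero, and hence onto.
\end{proof}

\subsection{Connectivity}

\begin{lemma}\label{lem:hurewicz}
If $\E$ is connective and $\MZ\wedge\E/\eta$ is $r$-connective, then $\E/\eta$ is $r$-connective.
\end{lemma}

\begin{proof}
Suppose $\E/\eta$ is $i$-connective with $i<r$, and put $M=\pi_i(\E/\eta)$.
Since $\pi_0\MZ=\pi_0(\unit)/\eta$, we have $M/\eta M=\pi_i(\MZ\wedge\E/\eta)=0$.
But $\eta^2$ annihilates the homotopy modules of any cone of $\eta$.
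So $M=\eta^2M=0$.
\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $\B$ be a very effective spectrum whose homotopy modules are killed by $4$.
If $\B/\eta$ is $r$-connective, then so is $\B$.
\end{lemma}

\begin{proof}
By desuspension and induction we may assume $r=1$.
Then $M=\pi_0\B$ satisfies $M=\eta M$.
By (H2) it suffices to show that $M_0(F)=0$ for $F$ finitely generated over $k$.
We may assume $F$ is infinite, since $M_0(F)\subset M_0(F(T))$.
We then pass to the perfect closure, which does not change $M_0(F)$ because $p$ is inverted \cite{ek}.

The number $m=\mathrm{cd}_2F(\sqrt{-1})$ is finite.
Let $L/F$ be a finite extension.
Then $I^{m+1}(L(\sqrt{-1}))=0$ by Milnor's conjecture \cite{ovv} and the Arason-Pfister theorem.
The kernel of $W(L)\to W(L(\sqrt{-1}))$ lies in $2W(L)$.
So $I^{m+1}(L)\subset2W(L)$, and $I^n(L)\subset4W(L)$ for $n=2m+2$.
As $\hyp M=\hyp\eta M=0$, the group $M_0(L)$ is a $W(L)$-module, and therefore $I^n(L)M_0(L)=0$.

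By (H6), $M_0(F)=\eta^nM_n(F)$ is generated by transfers of the groups $\eta^n\KMW_n(L)M_0(L)=I^n(L)M_0(L)$.
These are zero.
\end{proof}

\begin{proposition}\label{prop:cone}
The cone $\C$ of the map $f$ in Lemma~\ref{lem:map} is $3$-connective.
\end{proposition}

\begin{proof}
The spectrum $\C/\eta$ is the cone of $\Y/\eta\to\kgl$.
We have $\MZ\wedge\Y/\eta=\PT(G)$ with $G$ free and concentrated in degrees at most $4$.
By Lemma~\ref{lem:homology} the map $\PT(G)\to\MZ\wedge\kgl$ lifts to $\PT(A)$.
By Lemma~\ref{lem:map} and \eqref{eq:split}, the map $G_q\to A_q$ is bijective for $q\leq2$ and surjective for $q=3$.
Now \eqref{eq:cone} and Lemma~\ref{lem:homology} show that $\MZ\wedge\C/\eta$ is $4$-connective.

By Lemma~\ref{lem:hurewicz}, $\C/\eta$ is $4$-connective.
By Lemma~\ref{lem:nakayama} applied to $\B=\C/2$, so is $\C/2$.
Thus both $\eta$ and $2$ act invertibly on $\pi_i\C$ for $i\leq2$, and in this range $\pi_i\C=\pi_i\C[\frac12,\eta^{-1}]$.

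Inverting $\eta$ kills $\Y/\unit$.
So $\C[\frac12,\eta^{-1}]$ is the cone of
\[
\unit[\tfrac12,\eta^{-1}]\to\kq[\tfrac12,\eta^{-1}].
\]
By (H1) and (K1) this map is bijective on $\pi_0$, and its target has $\pi_1=\pi_2=0$.
Its source has $\pi_1=0$ by (H7).
Hence $\pi_i\C=0$ for $i\leq2$.
\end{proof}

\begin{theorem}\label{thm:sequence}
There is an exact sequence of homotopy modules
\[
\pi_2\kq\xrightarrow{\ c\ }\KM_{\ast+2}\xrightarrow{\ \nu\ }\pi_1\unit\to\pi_1\kq\to0.
\]
\end{theorem}

\begin{proof}
We may localize at a prime and choose $f$ as in Lemma~\ref{lem:map}, of unit degree $d$ on $H_2$.
Let $\D$ be the cone of the unit $\unit\to\kq$.
The cofiber sequence $\Sigma^{4,2}\unit/\eta\to\D\to\C$ and Proposition~\ref{prop:cone} show that $\pi_1\D=0$, and that
\[
\KM_{\ast+2}=\pi_2(\Sigma^{4,2}\unit/\eta)\to\pi_2\D
\]
is onto.
The class $c$ factors through $\D$, and the composite of this surjection with $c\colon\pi_2\D\to\KM_{\ast+2}$ is multiplication by $d$.
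So both maps are isomorphisms.
Identify $\pi_2\D$ with $\KM_{\ast+2}$ by the first one.
Then $\pi_2\kq\to\pi_2\D$ becomes $d^{-1}c$, and the boundary $\pi_2\D\to\pi_1\unit$ becomes multiplication by $\nu$, up to sign.
\end{proof}

\section{The Chern character on the $2$-line of $\kq$}\label{sec:chern}

In this section we determine the image of $c$ in Theorem~\ref{thm:sequence}.

\subsection{Generators for the first effective cover}

The groups $\pi_{s,t}\MZ$ with $t\geq0$ vanish unless $(s,t)=(0,0)$.
So $\eta$, $\etop$, $\etop^2$ and $g$ lift uniquely from $\kq$ to $\N$.

\begin{lemma}\label{lem:generators}
Over any $F$, the following hold for the $\KMW(F)$-modules $\pi_1\N$ and $\pi_2\N$.
\begin{enumerate}[(1)]
\item $\pi_1\N$ is generated by $\etop$. Moreover $u(\etop)=\tau$, and $\eta\etop\neq0$ in $\pi_{2,1}\kq$.
\item The kernel of $u$ on $\pi_2\N$ is generated by $\etop^2$ and $g$.
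\end{enumerate}
\end{lemma}

\begin{proof}
By (K4) and (H3) there are exact sequences
\begin{gather*}
\pi_1\N_1\to\pi_1\N\xrightarrow{\ u\ }\tau\,\kM,\qquad\pi_2\N_1\to\pi_2\N\xrightarrow{\ u\ }\tau^2\,\kM,\\
\KM\cdot g\to\pi_2\N_1\to\pi_2(\Sigma^{2,1}\MZ/2),
\end{gather*}
and $\pi_1\N_1=\pi_1(\Sigma^{2,1}\MZ/2)$.
The three modules $\tau\kM$, $\pi_1(\Sigma^{2,1}\MZ/2)$ and $\pi_2(\Sigma^{2,1}\MZ/2)$ are cyclic.
Their generators lie in bidegrees $(1,0)$, $(2,1)$ and $(2,0)$, in groups of order two that do not depend on the field.
The classes $\eta\etop$ and $\etop^2$ lift to $\N_1$ by (K1) and by $h^{-1,1}=0$, respectively.
So it suffices to show that $\etop$, $\eta\etop$ and $\etop^2$ have nonzero images in these three groups, and we may do this over an algebraically closed field $F$.

In $KO_1(F)$, the class $\etop$ is represented by a transposition matrix, which has determinant $-1$.
So it is nonzero.
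As $\pi_{1,0}\N_1=\kM_1(F)=0$, it follows that $u(\etop)=\tau$ and $\pi_{1,0}\kq=\{0,\etop\}$.

The sequence $\pi_{1,0}\kq\xrightarrow{\eta}\pi_{2,1}\kq\to\pi_{2,1}\kgl$ is exact by (K2).
Its middle term is $\Z/2$ and its last term is torsion free.
So $\eta\etop\neq0$.

The spin cover defines a homomorphism $KO_2(F)=H_2(SO(F))\to\Z/2$.
It restricts to Schur's nontrivial double cover of the alternating group $\mathfrak{A}_\infty$, and $H_2(\mathfrak{A}_\infty)=\pi_2\mathbb{S}$ is generated by $\etop^2$.
So $\etop^2$ is not divisible by $2$ in $KO_2(F)$.
In particular it does not lie in the divisible group $\KM_2(F)\cdot g$.
\end{proof}

\subsection{Finite coefficients}

Write $\E/24$ for the smash product of $\E$ with the Moore spectrum $\unit/24$.
The class $c$ induces
\[
\bar c\colon\pi_2(\kq/24)_n(F)\to H^{n+2,n+2}(F;\Lambda/24)=\KM_{n+2}(F)/24.
\]
Call an element of $\pi_2(\kq/24)$ or $\pi_2(\N/24)$ \emph{negligible} if $\bar c$ kills it.
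Negligible elements are closed under sums, transfers and the action of $\KMW$.
They include all multiples of $\eta$, all classes coming from $\unit/24$, and the reduction of $g$.

\begin{lemma}\label{lem:theta}
If $-1$ is a sum of two squares in $F$, then $\theta$ lifts to a negligible element $t\in\pi_2(\kq/24)_2(F)$.
\end{lemma}

\begin{proof}
The obstruction to lifting is $\partial\theta\in\pi_1(\N/24)_2(k)$.
Its Bockstein is a torsion element of $\pi_0(\N)_2(k)=I^3(k)$, and hence zero.
By Lemma~\ref{lem:generators}, $\partial\theta$ is the reduction of $\alpha\etop$ for some $\alpha\in\KMW_2(k)$.
If $k$ is finite, then $\alpha=0$ and $\KM_4(k)=0$, so a negligible lift exists over $k$.

Let $k=\Q$.
Choose an extension $u'\colon\N/2\to\Sigma^{1,1}\MZ/2$ of $u$.
The composite
\[
\MZ/2\xrightarrow{\ \partial\ }\Sigma^{1,0}\N/2\xrightarrow{\ u'\ }\Sigma^{2,1}\MZ/2
\]
is an operation of bidegree $(2,1)$.
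By (H4) it sends $\tau^2$ to $0$ or $\rho^2\tau$.
By naturality for the reduction $\unit/24\to\unit/2$, this value is $u(\alpha\etop)=\alpha\tau$.
So the class of $\alpha$ in $\kM_2(\Q)$ is $0$ or $\rho^2$.
The kernel of $\KMW_2\to\kM_2$ is $2\KMW_2+\eta\KMW_3$, and $\KMW_3(\Q)$ is generated by $[-1]^3$.
Therefore
\begin{equation}\label{eq:alpha}
\alpha\in2\,\KMW_2(\Q)+\KMW_0(\Q)\cdot[-1]^2.
\end{equation}

Write $-1=a^2+b^2$.
We may replace $F$ by $\Q(a,b)$.
If $ab\neq0$, the Steinberg relation and $\hyp[-1]=[1]=0$ give
\[
0=[-a^2][-b^2]=(\hyp[a]+[-1])(\hyp[b]+[-1])=2\hyp[a][b]+[-1]^2.
\]
If $b=0$, say, then $[-1]=\hyp[a]$ and $[-1]^2=0$.
In both cases \eqref{eq:alpha} shows that $\alpha\in2\KMW_2(F)$.
Since $2\etop=0$, the obstruction vanishes over $F$, and a lift $t$ exists.

The field $F$ is not formally real and has transcendence degree at most one over $\Q$.
So its cohomological dimension is at most three \cite[Chapter II, \S4]{serre}.
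By the norm residue theorem, the group $\KM_4(F)/24$ containing $\bar c(t)$ is zero.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F$ be arbitrary, and let $x\in\KM_{n-2}(F)$ satisfy $\rho^2x=0$ in $\kM_n(F)$.
Then $x\theta$ lifts to a negligible element $t_x\in\pi_2(\kq/24)_n(F)$.
\end{lemma}

\begin{proof}
We claim that $x$ is a sum of norms $N_{L/F}(y)$ from finite separable extensions in which $-1$ is a sum of two squares.
This is clear if $F$ itself has that property, as it does in positive characteristic.
Otherwise the claim holds modulo $2$ by (H5), and every multiple of $2$ is a norm from $F(\sqrt{-1})$.

Lift each $y$ to $\tilde y\in\KMW_{n-2}(L)$, and put $t_x=\sum\tr_{L/F}(\tilde y\,t)$ with $t$ as in Lemma~\ref{lem:theta}.
This element is negligible, and it maps to $x\theta$ by the projection formula.
\end{proof}

\subsection{The image of $c$}

\begin{theorem}\label{thm:image}
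The image of $c\colon\pi_2\kq\to\KM_{\ast+2}$ is $24\,\KM_{\ast+2}$.
\end{theorem}

\begin{proof}
The image contains $24\,\KM_{\ast+2}$ because $c(g)=\pm24$.
For the converse we must show that the reduction $\bar a$ of any $a\in\pi_2(\kq)_n(F)$ is negligible.
We first make two observations.
Fix an extension $\bar u\colon\N/24\to\Sigma^{1,1}\MZ/2$ of $u$.

\smallskip
\noindent\emph{(i) Every $z\in\pi_2(\N/24)(F)$ differs by a negligible element from the reduction of a class $z'\in\pi_2(\N)(F)$ with $u(z')=\bar u(z)$.}

Choose a class in $\pi_{2,0}(\unit/24)$ with Bockstein $\etop$.
Since $\pi_{2,0}(\MZ/24)=0$, its image in $\kq/24$ lifts to a class $e\in\pi_{2,0}(\N/24)$.
Then $e$ is negligible, its Bockstein is $\etop$, and $\bar u(e)\in h^{-1,1}=0$.
By Lemma~\ref{lem:generators}(1), subtracting a $\KMW(F)$-multiple of $e$ from $z$ kills its Bockstein.

\smallskip
\noindent\emph{(ii) The map $\eta\colon\Sigma^{1,1}\kq\to\kq$ lifts to $\N$, and $\bar u(\eta t_y)=y\tau^2$ for the classes $t_y$ of Lemma~\ref{lem:transfer}.}

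The lift exists because $\Sigma^{1,1}\kq$ is $1$-effective.
Since $\s_0\kq=\MZ$, the group $H^{0,0}(\kq/24;\Z/2)$ has order two.
The class $\bar u\circ\eta$ in this group is nonzero, as $u(\eta)=1$.
So it is the composite $\kq/24\to\MZ/24\to\MZ/2$, which sends $t_y$ to $y\tau^2$.

\smallskip
We now descend the filtration of $\kq$.
By (H3), the image of $\bar a$ in $\pi_2(\MZ/24)$ is $x\theta$ for some $x\in\KM_{n-2}(F)$.
The composite $\kq\to\MZ\xrightarrow{\partial}\Sigma^{1,0}\N$ is zero, so (K5) gives $0=\Sq^2(x\tau^2)=\rho^2x\tau$.
Hence Lemma~\ref{lem:transfer} applies to $x$, and $\bar a-t_x$ lifts to some $z_1\in\pi_2(\N/24)_n(F)$.

Write $\bar u(z_1)=y\tau^2$ with $y\in\KM_{n-1}(F)$.
By (i), $y\tau^2$ lies in the image of $u$.
Since $\Sq^2\circ u=0$, we get $\rho^2y=0$.
So Lemma~\ref{lem:transfer} applies to $y$, and by (ii) the element $z_2=z_1-\eta t_y$ satisfies $\bar u(z_2)=0$.

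By (i) again, $z_2$ differs by a negligible element from the reduction of a class in the kernel of $u$.
By Lemma~\ref{lem:generators}(2), that class is a $\KMW(F)$-linear combination of $\etop^2$ and $g$.
The reductions of these two are negligible, and so are $t_x$ and $\eta t_y$.
Therefore $\bar a$ is negligible.
\end{proof}

\section{The $1$-line}\label{sec:oneline}

Theorems~\ref{thm:sequence} and \ref{thm:image} compute $\pi_1\unit$ in terms of $\pi_1\kq$.
It remains to pass from $\kq$ to $\f_0(\KQ)$.

\subsection{The effective cover of hermitian $K$-theory}

\begin{lemma}\label{lem:primefield}
The map $\pi_1(\N)_n(k)\to\pi_1(\kq)_n(k)$ is zero for $n\geq3$.
\end{lemma}

\begin{proof}
The source is $\KMW_n(k)\etop$, which is zero if $k$ is finite.
If $k=\Q$, it is generated by $[-1]^n\etop$, an element of order at most two.
So it suffices to treat $n=3$.
Let $z\in H^{1,3}(\Q)$ be the integral Bockstein of $\tau^3$.
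By (K5) and (H4), $u(\partial z)=\Sq^2(\rho\tau^2)=\rho^3\tau\neq0$.
Hence $\partial z=[-1]^3\etop$, and this class dies in $\kq$.
\end{proof}

\begin{proposition}\label{prop:cover}
The map $\pi_1(\kq)_n\to\pi_1(\f_0\KQ)_n$ is injective for all $n$, and bijective for $n\leq4$.
\end{proposition}

\begin{proof}
Put $\E_j=\f_0(\KQ_{\geq-4j})$, using the covers for the homotopy $t$-structure.
Then $\E_0=\kq$, and the colimit of the $\E_j$ is $\f_0\KQ$.
For $j\geq1$, (K1) and (H2) give
\begin{equation}\label{eq:layers}
\E_j/\E_{j-1}\simeq\Sigma^{-4j,0}\f_0(W[\eta^{\pm1}])\simeq\Sigma^{-4j,0}\HW.
\end{equation}
By (K4), $\pi_1$ and $\pi_2$ of this layer are the free $\kM$-modules on $\tau^{4j+1}$ and $\tau^{4j+2}$.
The first vanishes in degrees $n\leq4$, which proves surjectivity.
For injectivity it suffices to show, for each $j\geq1$, that the boundary
\[
b\in\pi_1(\E_{j-1})_{4j+2}(k)
\]
of the generator $\tau^{4j+2}$ is zero.

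Apply $\s_1$ to $\N_1\to\N\to\Sigma^{1,1}\HW$.
This exhibits $\s_0\HW$ as the cone of a map $\Sigma^{1,0}\MZ/2\to\MZ/2$.
By (H4), $H^{s,0}(\HW;\Z/2)=0$ for $s\geq4$.
So for $1\leq i<j$, the map
\[
w_i\colon\E_i\to\Sigma^{-4i,0}\HW\to\Sigma^{-4i,0}\MZ/2
\]
extends over $\E_j$, since the obstructions lie in these groups for $s=5,9,\dots$.

Suppose $b$ lifts to $\E_i$, where $1\leq i<j$.
Since $b$ dies in $\E_j$, the map $w_i$ kills the lift.
The second map in $w_i$ is bijective on $\pi_1$, so $b$ lifts to $\E_{i-1}$.
By descending induction, $b$ lifts to $\kq$.
The map $\kq\to\kgl\to\MZ$ also extends over $\E_j$, because $\kgl=\f_0\KGL$.
So $b$ lifts to $\N$, and Lemma~\ref{lem:primefield} gives $b=0$.
\end{proof}

\subsection{The main theorem}\label{sec:theorem}

We now display the coefficients, and let $\Lambda$ be any localization of $\Z$.

\begin{theorem}\label{thm:main}
Let $F$ be a field of exponential characteristic $p\neq2$.
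Assume that $p$ is invertible in $\Lambda$, or more generally that $\MGL_\Lambda/(x_1,x_2,\dots)\to\M\Lambda$ is an equivalence over $F$.
Then for every $n\in\Z$ there is an exact sequence
\[
0\to\KM_{2-n}(F)\otimes\Lambda/24\xrightarrow{\ \nu\ }\pi_{n+1,n}\unit_\Lambda\to\pi_{n+1,n}\f_0(\KQ_\Lambda).
\]
The last map factors as a surjection onto $\pi_{n+1,n}\kq_\Lambda$ followed by an injection, and it is onto for $n\geq-4$.
The same holds for homotopy sheaves.
In particular, $\pi_{3,2}\unit_\Lambda\cong\Lambda/24$ and $\pi_{n+1,n}\unit_\Lambda=0$ for $n\geq3$.
\end{theorem}

\begin{proof}
If $p$ is invertible in $\Lambda$, combine Theorem~\ref{thm:sequence}, Theorem~\ref{thm:image} and Proposition~\ref{prop:cover}.
The last sentence follows because $\pi_{n+1,n}\KQ=0$ for $n\geq2$, by (K1).

Since exactness can be tested locally, the only remaining case is $\Lambda=\Z_{(p)}$, with $p$ an odd prime.
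Here $4=0$ in $W(F)$.
So the layers \eqref{eq:layers} vanish $p$-locally, and $\kq_\Lambda\simeq\f_0(\KQ_\Lambda)$.
For the same reason $\unit_\Lambda[\eta^{-1}]=0$.

We now read Section~\ref{sec:cells} over $F$ with $\ell=p$; for the $t$-structure over an imperfect field see \cite[Theorem 2.3]{hoyois}.
The hypothesis supplies (K3).
Lemma~\ref{lem:nakayama} and (H7) are not needed, since $\pi_i\C=\pi_i\C[\eta^{-1}]=0$ for $i\leq2$ as soon as $\C/\eta$ is $4$-connective.
Thus Theorem~\ref{thm:sequence} holds, and the image of $c$ contains the multiples of $24$ by \eqref{eq:values}.
This finishes the proof if $p\geq5$.

Let $p=3$.
Then $\pi_i(\MZ/3)=0$ for $i\neq0$ by the theorem of Geisser and Levine \cite{gl}.
Using $\kgl/\beta\simeq\MZ$ twice, we see that $\pi_2(\kgl/3)$ is generated by $\beta^2$.
Since $c(\beta^2)=12$, the image of $c$ consists of multiples of $3$, as required.
\end{proof}

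In weight zero we have $\pi_{1,0}\KQ=KO_1(F)=F^\times/2\oplus\Z/2$.
So the case $n=0$ is Morel's conjecture.
The relation between the Hopf maps noted in \cite{rso1} also follows, without any realization functor.

\begin{corollary}
In $\pi_{3,2}\unit_\Lambda$ one has $\eta^2\etop=12\nu$.
\end{corollary}

\begin{proof}
Both sides are killed by $2$, and the group is $\Lambda/24$, generated by $\nu$.
So we may localize at $2$, and it suffices to show that $\eta^2\etop\neq0$.
If it were zero, then $\eta\etop$ would be the boundary of a class $y\in\pi_{4,2}(\unit/\eta)$.
By Lemma~\ref{lem:generators}(1), the image of $y$ in $\pi_{4,2}(\kq/\eta)=\pi_{4,2}\kgl$ would be a nonzero multiple of $\beta^2$.
Then $c(y)\neq0$ by \eqref{eq:values}.
This is impossible, because $H^{4,2}(\unit/\eta)=0$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} is the first condition in the definition of a compatible pair in \cite{rso1}, so every case treated there is covered.
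Bachmann and Hopkins have recently announced the Hopkins-Morel equivalence over arbitrary base schemes \cite{bh.char}.
We have not used their result.
Granting it, Theorem~\ref{thm:main} applies with $\Lambda=\Z$.
\end{remark}

\end{document}
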